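\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,enumerate,geometry}

\newtheorem{The}{Theorem}[subsection]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Rem}[The]{Remark}

\newcommand{\Proof}{\noindent{\it Proof.} }
\newcommand{\Eproof}{\hfill ///\par\medskip}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\Br}{{\mathrm{Br}}}

\begin{document}

\title{A proof by Gauss norms of the algorithm for the stable reduction of
$p$-cyclic covers of the projective line
\thanks{AMS classification: 11G20, 14H30}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Matignon a construit un polyn\^ome, la $p$-d\'eriv\'ee, dont les z\'eros
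d\'eterminent le mod\`ele stable d'un rev\^etement $p$-cyclique de $\PP^1$ \`a
points de branchement \'equidistants. Nous d\'eduisons son th\'eor\`eme d'une
in\'egalit\'e \'el\'ementaire entre normes de Gauss et de la formule du genre.
\end{abstract}
\renewcommand{\abstractname}{Abstract}
\begin{abstract}
Matignon constructed a polynomial, the $p$-derivative, whose zeros determine the
stable model of a $p$-cyclic cover of $\PP^1$ with equidistant branch points. We
deduce his theorem from an elementary inequality between Gauss norms and the
genus formula for a reduced curve. We do not use the semi-stable reduction
theorem, Raynaud's results on the shape of the special fibre, the different, or
the classification of degenerations of $\mu_p$-torsors.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Throughout, $R$ is a complete discrete valuation ring whose fraction field $K$
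has characteristic $0$ and whose residue field $k$ is algebraically closed of
characteristic $p>0$. We write $|\cdot|$ for the absolute value of $K^{alg}$,
$\OO$ for its valuation ring, and a bar for reduction to $k$. A primitive $p$-th
root of unity $\zeta\in R$ is given, and
$$\lambda=\zeta-1,\qquad \ell=|\lambda|^p=|p|^{p/(p-1)}.$$

Let $C\to\PP^1_K$ be a $p$-cyclic cover $Z^p=F(X)$ whose $m+1\geq 3$ branch
points have distinct reductions. The components of positive genus of its stable
reduction lie above small discs containing no branch point, and the problem is
to locate these discs. Coleman (\cite{Co}, \S 6) proposed to search for their
centres by approximating $F$ with $p$-th powers. Raynaud \cite{Ra} obtained
qualitative results on the special fibre. Lehr \cite{Le} showed that for $m<p$
centres are found among the zeros of $F'$. Matignon (\cite{Ma}, Th.~3.2.2)
solved the problem for every $m$ by replacing $F'$ with a polynomial $N$, the
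$p$-derivative. Lehr and Matignon \cite{LM} then proved a variant with a
polynomial better suited to the study of monodromy. Later work treats arbitrary
branch loci, at greater length: see \cite{Ar}, \cite{AW}, \cite{Os} and, for
$p=2$, \cite{FY}, \cite{GP}.

This note gives a short proof of Matignon's theorem. Near a point $y$, write $F$
approximately as $E^p+B$, where $B$ contains only powers of $X-y$ prime to $p$.
We show that on a disc where $\|B\|>\ell$, the derivative $B'$ does not depend
on $y$, up to an error of smaller norm. Since $N(y)$ is a product of $q$ numbers
of the form $B'(y)$, it follows that
$$\|N\|=\|B'\|^q.$$
This one identity shows that the discs found by the algorithm are disjoint, and
it counts the zeros of $N$ in each. Their genera therefore add up to $g(C)$. The
genus formula then leaves room only for the expected double points, so the
stable model is constructed without being assumed to exist.

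Part 1 lists the standard facts we use and recalls the earlier proofs, saying
what we take from them. Part 2 proves the identity above, and Part 3 deduces the
theorem. Section 3.3 and Part 4 contain complements and examples, which the
proof does not need.

\section{Generalities}
\subsection{Gauss norms}

A {\it disc} is a set $D=D(y,r)=\{z\in K^{alg}:|z-y|\leq r\}$ with
$r\in|K^{alg}|$, $r>0$. Two discs are nested or disjoint. The Gauss norm on $D$
of a polynomial $f=\sum f_j(X-y)^j=c\prod(X-z_i)$ is
\begin{equation}\label{gauss}
\|f\|_D=\max_j|f_j|r^j=\max_{z\in D}|f(z)|=|c|\prod_i\max(r,|z_i-y|).
\end{equation}
It is multiplicative and defines the Gauss valuation of $D$. We have
$r\|f'\|_D\leq\|f\|_D$, with equality if $f_j=0$ whenever $p\mid j$. If
$f\neq0$ has $s$ zeros in $D$, then $\|f\|_{D(y,r')}$ is proportional to
${r'}^{s}$ for $r'$ slightly larger than $r$. Zeros are always counted with
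multiplicity.

\subsection{Stable model}\label{facts}

The {\it stable model} of the cover is that of $C$ marked by its ramification
points. Thus it is semi-stable, the marked points specialize to distinct smooth
points, and each smooth rational component carries at least three marked or
double points. It is unique if it exists. We use the following standard facts.

\begin{enumerate}[(a)]
\item Let $S\subset K$ be finite, $|S|\geq2$. The line marked by
$S\cup\{\infty\}$ has a stable model over $R$. The components of its special
fibre are lines corresponding to the Gauss valuations of the discs
$D(a,|a-b|)$, for $a\neq b$ in $S$. Its intersection graph is the tree formed by
these discs under inclusion. A point of $S$ specializes to the line of the
smallest disc containing it, and $\infty$ to that of the largest disc
(\cite{GHP}; \cite{BW}, \S4).

\item Let $\cC$ be a normal projective model of $C$ such that all components $V$
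of $\cC_s$ have multiplicity one. Then $\cC_s$ is reduced, and the constancy of
the Euler characteristic gives
$$g(C)=1+\sum_V(g_V-1)+\sum_{x\in\cC_s}\delta_x .$$
Here $g_V$ is the geometric genus, and $\delta_x$ is the codimension of the
local ring of $\cC_s$ at $x$ in its normalization. A point is smooth if and only
if $\delta_x=0$. A point lying on two components and having $\delta_x=1$ is an
ordinary double point (\cite{Li}, Prop.~7.5.4 and 7.5.15; see also \cite{AW},
\S2).

\item Let $\gamma\in k^\times$ and let $P\in k[t]$ have degree $h$ prime to $p$.
Then $w^p+\gamma w=P(t)$ is an \'etale cover of the affine line. Its smooth
completion has genus $(p-1)(h-1)/2$ and $p$-rank zero (\cite{St}, \S6.4;
\cite{Su}).

\item If $C$ has a semi-stable model whose intersection graph is a tree, then
the Jacobian of $C$ has good reduction, equal to the product of the Jacobians of
the components (\cite{BLR}, 9.2, Ex.~8 and 9.4, Th.~1).
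\end{enumerate}

\subsection{Matignon's proof}

The proof in \cite{Ma} starts from the stable model given by the semi-stable
reduction theorem, and takes its tree structure from \cite{Ra}. Its main step
compares expansions of $F$ at two points. Using the classification of
degenerations of $\mu_p$-torsors \cite{He}, it computes a different from each
expansion and then compares the two resulting $\alpha_p$-torsors. A further
argument with torsors excludes nested discs.

The expansions, their precision, the polynomial $N$ and the change of variables
in Lemma \ref{red} are all found in \cite{Ma}. So is the plan of comparing two
expansions, reading a number of zeros as a slope, and adding genera. What
changes here is the way the plan is carried out. Both torsor arguments are
replaced by Lemma \ref{comp}, an elementary counterpart of the known fact that
the differential of an $\alpha_p$-torsor does not depend on its equation. The
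existence and shape of the stable model are read off from \ref{facts}(b). Such
use of the genus formula is classical; compare \cite{Os}, \S1.2.

\subsection{The proof of Lehr and Matignon}

Theorem 5.1 of \cite{LM} is the shortest earlier treatment we know. It replaces
$N$ by the monodromy polynomial, which requires a study of the valuations of the
coefficients of $(F(X+Y)/F(Y))^{1/p}$. It shows that no disc is missed by a
criterion for \'etale reduction of torsors and an argument moving the centre
through a thin annulus. The existence of the stable model is quoted from Deligne
and Mumford, and the tree structure and the description of the ends are quoted
from Raynaud. None of these steps is needed below. We do not reprove the
monodromy bounds of \cite{LM}.

\section{$p$-Taylor expansions}

From now on $F=\prod_{i=1}^m(X-x_i)^{e_i}$, where $m\geq2$, the $x_i\in R$ have
distinct reductions, and the $e_i>0$ and $\deg F$ are prime to $p$. The branch
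locus is $\Br=\{\infty,x_1,\dots,x_m\}$, and $g(C)=(p-1)(m-1)/2$. Put
$$\UU=\{y\in\OO:|F(y)|=1\},\qquad
m(\bar y)=1+\mathrm{ord}_{\bar y}\bar F'\quad(y\in\UU).$$
The numerator of $\bar F'/\bar F=\sum e_i/(X-\bar x_i)$ has degree exactly $m-1$
and vanishes at no $\bar x_i$. Hence
\begin{equation}\label{total}
\sum_{\bar F(\bar y)\neq0}(m(\bar y)-1)=m-1,
\qquad\mbox{and in particular }\ m(\bar y)\leq m.
\end{equation}

\subsection{Definition}

Fix $\varepsilon\in\OO$ with $|\varepsilon|<\ell^{1-1/m}$. Let $R[Y]^{alg}$ be
the integral closure of $R[Y]$ in $K(Y)^{alg}$.

\begin{Def}.--- {\rm Let $A$ be an $\OO$-algebra and $y\in A$. An
{\it expansion} of $F$ at $y$ is an identity $F=E^p+B+H$ in $A[X]$ with
$$B=\sum_{1\leq j\leq m,\ p\nmid j}b_j(X-y)^j,\qquad
H\in\big(\varepsilon(X-y),\,(X-y)^{m+1}\big).$$
For $y\in\OO$ we take $A=\OO$. An expansion with $A=R[Y]^{alg}$ and $y=Y$ is
called {\it generic}.}
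\end{Def}

The expansions in Matignon's theorem are generic expansions with
$\varepsilon=p^{c_n}$, where $p^n\leq m<p^{n+1}$ and $c_n=1+1/p+\dots+1/p^n$.
This choice is allowed, since $|p|^{c_n}=\ell^{1-1/p^{n+1}}<\ell^{1-1/m}$. He
writes $F^{[j]}(Y)$ for $b_j$.

\subsection{Existence}

For completeness we recall the construction of \cite{Ma}. Put $T=X-Y$, and
suppose that $F-E^p-B\equiv\eta\sum_{j=1}^mu_jT^j \bmod T^{m+1}$, with
$\eta\in\OO$ and $u_j\in R[Y]^{alg}$. Add the terms with $p\nmid j$ to $B$, and
add $\sum_i(\eta u_{pi})^{1/p}T^i$ to $E$. By the multinomial formula, a
congruence of the same form now holds with $p\eta^{1/p}$ in place of $\eta$.
Starting from $E=F(Y)^{1/p}$, $B=0$, $\eta=1$, we reach $\eta=p^{c_n}$ in $n+1$
steps.

\subsection{Uniqueness}

\begin{Lem}\label{rest}.--- For an expansion at $y\in\UU$ we have
$\bar b_1=\bar F'(\bar y)$ and $|b_{m(\bar y)}|=1$. On every disc $D=D(y,r)$
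with $r<1$,
$$\|H\|_D<\max(\ell,\|B\|_D).$$
\end{Lem}

\Proof Reducing and differentiating gives
$\bar F'\equiv\bar B' \bmod (X-\bar y)^m$. As $m(\bar y)\leq m$, the first two
claims follow, and so $\|B\|_D\geq r^m$. Now
$\|H\|_D\leq\max(|\varepsilon|r,r^{m+1})$, where $r^{m+1}<r^m$ and
$|\varepsilon|r<\ell^{1-1/m}(r^m)^{1/m}\leq\max(\ell,r^m)$.
\Eproof

The {\it radius} of this expansion is the number $\rho<1$ defined by
$\max_j|b_j|\rho^j=\ell$. Its {\it conductor} $h$ is the largest $j$ attaining
this maximum; it is prime to $p$. Since $|b_{m(\bar y)}|=1$, the indices
$j>m(\bar y)$ do not affect the maximum.

The following lemma is the heart of the proof.

\begin{Lem}\label{comp}.--- Let $F=E^p+B+H=\tilde E^p+\tilde B+\tilde H$ be
expansions at two points of a disc $D\subset\UU$ of radius $r<1$. If
$\|B\|_D>\ell$, then
$$\|B'-\tilde B'\|_D<\|B'\|_D.$$
\end{Lem}

\Proof All norms are taken on $D$. Put
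$$M=\max(\|B\|,\|\tilde B\|)=r\max(\|B'\|,\|\tilde B'\|)>\ell.$$
By Lemma \ref{rest}, $\|H-\tilde H\|<M$. Hence
$E^p-\tilde E^p=\prod_{i=0}^{p-1}(E-\zeta^i\tilde E)$ has norm at most $M$, and
some factor has norm at most $M^{1/p}$. Multiplying $\tilde E$ by a power of
$\zeta$, we may assume that $\|E-\tilde E\|\leq M^{1/p}$. Since
$\|E\|,\|\tilde E\|\leq1$, the identity
$$(E^p-\tilde E^p)'=pE^{p-1}(E-\tilde E)'+p(E^{p-1}-\tilde E^{p-1})\tilde E'$$
gives
$$r\|(E^p-\tilde E^p)'\|\leq|p|M^{1/p}=\ell^{1-1/p}M^{1/p}<M.$$
Also $r\|(H-\tilde H)'\|<M$. Differentiating the two expansions, we get
$\|B'-\tilde B'\|<M/r=\max(\|B'\|,\|\tilde B'\|)$. By the ultrametric
inequality, the two norms in this maximum are equal.
\Eproof

\subsection{Specialization}

Fix a generic expansion, with linear coefficient $F^{[1]}$. Fix also a finite
extension $L/K(Y)$ containing $F^{[1]}$, and let $q$ be its degree. In \cite{Ma}
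these are $L_n$ and $p^{r(m)}$.

\begin{Def}.--- {\rm The {\it $p$-derivative} of $F$ is
$N=\mathrm{Norm}_{L/K(Y)}(F^{[1]})\in R[Y]$.}
\end{Def}

Extend the $q$ embeddings of $L$ over $K(Y)$ to automorphisms $\tau_i$ of
$K(Y)^{alg}$; they preserve $R[Y]^{alg}$. For $y\in\OO$, evaluation at $y$
extends by integrality to an $R$-homomorphism $s:R[Y]^{alg}\to\OO$. Each
$s\circ\tau_i$ sends $\varepsilon$ to a conjugate, which has the same absolute
value. So it turns the generic expansion into an expansion at $y$. Therefore
\begin{equation}\label{prod}
\mbox{\it $N(y)$ is the product of the coefficients $b_1$ of $q$ expansions at
$y$.}
\end{equation}
By Lemma \ref{rest}, $\bar N$ and $(\bar F')^q$ agree at infinitely many points
of $k$, so $\bar N=(\bar F')^q$.

\begin{Pro}\label{norm}.--- Consider any expansion at $y\in\UU$, of radius
$\rho$ and conductor $h$. For $D=D(y,r)$ with $\rho\leq r<1$,
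$$r^q\|N\|_D=\|B\|_D^q.$$
In particular $N$ has exactly $q(h-1)$ zeros in $D(y,\rho)$.
\end{Pro}

\Proof Let $r>\rho$ and $z\in D$. By Lemma \ref{comp}, the coefficient
$\tilde b_1=\tilde B'(z)$ of any expansion at $z$ satisfies
$|\tilde b_1-B'(z)|<\|B'\|_D$. So (\ref{prod}) gives $|N(z)|\leq\|B'\|_D^q$,
with equality wherever $|B'(z)|=\|B'\|_D$. By (\ref{gauss}),
$\|N\|_D=\|B'\|_D^q=(\|B\|_D/r)^q$. The case $r=\rho$ follows by continuity.

For $r$ slightly larger than $\rho$ we have $\|B\|_D=|b_h|r^h$. Thus $\|N\|_D$
is proportional to $r^{q(h-1)}$, which gives the number of zeros.
\Eproof

\section{$p$-Taylor expansions and stable reduction}
\subsection{Notation}

A {\it centre} is a zero $d\in\UU$ of $N$. By (\ref{prod}) there is an expansion
at $d$ with $b_1=0$; choose any such expansion. Its radius is
$$\rho_d=\min_{2\leq j\leq m(\bar d),\ p\nmid j}|\lambda^p/b_j|^{1/j},$$
where terms with $b_j=0$ are omitted. This is the radius prescribed in
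\cite{Ma}. Let $h_d$ be the conductor, and put $D_d=D(d,\rho_d)$. We replace $K$
by a finite extension whenever finitely many elements of $K^{alg}$ are needed;
the polynomial $N$ is kept fixed.

\subsection{Stable reduction}

\begin{Lem}\label{red}.--- Consider an expansion at $y\in\UU$, of radius $\rho$
and conductor $h$, and let $D=D(y,r)$ with $\rho\leq r\leq1$. For $K$ large
enough, the Gauss valuation of $D$ has a unique extension to $K(C)$. This
extension has ramification index $1$ and residue field $k(t,w)$, where
$$w^p+\gamma w=P(t),\qquad \gamma\in k,\quad P\in k[t],\quad p\nmid\deg P.$$
If $r=\rho$, then $\gamma\neq0$ and $\deg P=h$. If $r>\rho$, then $\gamma=0$ and
the residue field is $k(t^{1/p})$, of genus $0$.
\end{Lem}

\Proof Fix an extension of the valuation. If $r=1$, take $t=\bar X$, $w=\bar Z$
and $P=\bar F$. If $r<1$, choose $a,c$ with $|a|=r$ and $|c|^p=\|B\|_D$. Then
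$|\lambda|\leq|c|<1$, with $|c|=|\lambda|$ exactly when $r=\rho$. Substituting
$X=y+aT$ and $Z=E+cW$ in $Z^p=F$ gives
$$W^p+\sum_{i=1}^{p-1}\binom pi c^{i-p}E^{p-i}W^i=\frac{B+H}{c^p}.$$
The number $\binom pi c^{i-p}$ has absolute value $|\lambda/c|^{p-1}|c|^{i-1}$.
It is integral, and it is a unit exactly when $i=1$ and $r=\rho$. The polynomial
$E(y+aT)$ reduces to a constant, which is nonzero because $E(y)^p=F(y)$. By
Lemma \ref{rest}, $H/c^p$ reduces to $0$. Finally $B/c^p$ reduces to a nonzero
polynomial $P$ in $t=\bar T$ whose exponents are prime to $p$, of degree $h$ if
$r=\rho$. So $W$ is integral, and $w=\bar W$ satisfies the stated equation.

In all cases, at a place of $k(t,w)$ above $t=\infty$ we have
$p\,\mathrm{ord}(w)=\deg P\cdot\mathrm{ord}(t)$. Thus $p$ divides
$\mathrm{ord}(t)$, and $[k(t,w):k(t)]=p$. The inequality
$\sum ef\leq[K(C):K(X)]=p$ gives the remaining assertions.
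\Eproof

\begin{The}\label{main}{\bf (Matignon)}.--- After a finite extension of $K$, the
cover has a stable model $\cC$, described as follows.
\begin{enumerate}[i)]
\item Each zero $\bar d$ of $\bar F'$ with $\bar F(\bar d)\neq0$ is the
reduction of exactly $q(m(\bar d)-1)$ centres, and there are no other centres.
\item Two discs $D_d$ are equal or disjoint. The Gauss valuation of $D_d$
induces one component of $\cC_s$. This component has genus $(p-1)(h_d-1)/2>0$,
and it is the completion of an \'etale cover of the affine line. Every component
of positive genus arises in this way.
\item Let $\cP$ be the minimal semi-stable model of $(\PP^1,\Br)$ inducing these
valuations. Then $\cC$ is the normalization of $\cP$ in $K(C)$. The intersection
graph of $\cC_s$ is a tree. Its origin corresponds to the unit disc, and its
ends are the components of positive genus.
\item The Jacobian of $C$ has good reduction, of $p$-rank zero.
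\end{enumerate}
\end{The}

\Proof
\begin{enumerate}[A.---]
\item {\it The centres.} Assertion i) follows from $\bar N=(\bar F')^q$. By
(\ref{total}), there are $q(m-1)>0$ centres in all.

\item {\it The discs.} For a disc $D$ of radius $r$, the number $r^q\|N\|_D$
increases strictly with $D$. By Proposition \ref{norm} it equals $\ell^q$ for
every $D_d$. So no $D_d$ is strictly contained in another, and the distinct ones
$D_1,\dots,D_s$ are disjoint. They lie in $\UU$, so they partition the centres.
By the same proposition $D_i$ contains $q(h_i-1)$ centres, where $h_i$ is the
corresponding conductor. Hence $h_i\geq2$ and $\sum(h_i-1)=m-1$, that is,
\begin{equation}\label{genus}
\sum_{i=1}^s(p-1)(h_i-1)/2=g(C).
\end{equation}

\item {\it The model of the line.} Apply \ref{facts}(a) to the set consisting of
$x_1,\dots,x_m$ and of two points at maximal distance in each $D_i$. The
resulting tree $\TT$ consists of the unit disc, the $D_i$, and the smallest disc
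containing $D_i\cup D_j$ for each $i\neq j$. Its origin is the unit disc, whose
line carries the $m+1\geq3$ branch points. Its ends are the $D_i$. Any other
vertex has one neighbour above it and at least two below it. So every line other
than the ends carries at least three branch or double points, and this model is
the minimal model $\cP$ of iii).

\item {\it Its normalization is semi-stable.} Let $\cC$ be the normalization of
$\cP$ in $K(C)$; it is finite over $\cP$. Every $D\in\TT$ contains some $D_i$
and has radius at most $1$, so Lemma \ref{red} applies to it. Hence $\cC_s$ has
exactly one component $V_D$ above the line of $D$, and $V_D$ has multiplicity
one. Its geometric genus is $(p-1)(h_i-1)/2$ if $D=D_i$, by \ref{facts}(c), and
$0$ otherwise. By (\ref{genus}), the formula \ref{facts}(b) becomes
$$\sum_{x\in\cC_s}\delta_x=|\TT|-1.$$
The right side is the number of double points of $\cP_s$. The Galois group of
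the cover preserves $V_D$ and is transitive on the fibres of $\cC\to\cP$. So
$V_D$ is, as a set, the whole preimage of its line. Consequently every point
above a double point of $\cP_s$ lies on two components and has $\delta_x\geq1$.
These points already exhaust the sum. There is thus just one above each double
point, it has $\delta_x=1$, and all other points of $\cC_s$ are smooth. By
\ref{facts}(b), $\cC$ is semi-stable with intersection graph $\TT$.

\item {\it Conclusion.} The $m+1$ ramification points specialize above distinct
smooth points of $\cP_s$ on the line of the unit disc. By D, their
specializations are distinct smooth points of the component at the origin. The
ends have positive genus, and by C all other components carry at least three
marked or double points. So $\cC$ is the stable model. Together with Lemma
\ref{red}, this proves ii) and iii). Assertion iv) follows from \ref{facts}(c)
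and (d). \hfill ///
\end{enumerate}

\begin{Rem}\label{rem}.--- {\rm
\begin{enumerate}[i)]
\item In \cite{Ma} the reduction in iv) is called {\it supersinguli\`ere}. The
property established there is the vanishing of the Hasse--Witt invariant, as in
iv). The statement would be false if the word meant ``isogenous to a product of
supersingular elliptic curves''; see \ref{hyp}.B.
\item Take any expansion at any $y\in\UU$, with radius $\rho$ and conductor
$h\geq2$. By Proposition \ref{norm}, $D(y,\rho)$ contains a centre $d$. The
argument of step B then gives $D(y,\rho)=D_d$.
\end{enumerate}}
\end{Rem}

\subsection{Good reduction}

The radii, and hence the whole tree, can be read off from the distances between
the centres. The last assertion below is Th.~3.3.1 of \cite{Ma}.

\begin{Cor}\label{radius}.--- The radius $\rho_d$ is the unique solution $r>0$
of
$$r\prod_z\max(r,|z-d|)^{1/q}=\ell,$$
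where $z$ runs over the $q(m-1)$ centres. The curve $C$ has potentially good
reduction if and only if $|z-z'|\leq\ell^{1/m}$ for all centres $z,z'$.
\end{Cor}

\Proof The left side increases strictly with $r$. Since $\|N\|_{D(d,1)}=1$,
formula (\ref{gauss}) shows that it equals $r\|N\|_{D(d,r)}^{1/q}$ for $r\leq1$.
So $\rho_d$ is the solution, by Proposition \ref{norm}. Potentially good
reduction means that one component has genus $g(C)$, that is, that one disc
$D_d$ contains all the centres. In that case the equation reads $\rho_d^m=\ell$.
Conversely, if all distances are at most $\ell^{1/m}$, then $r=\ell^{1/m}$ is
the solution and $D_d$ contains all the centres.
\Eproof

\section{Examples}
\subsection{Hyperelliptic curves for $p=2$}\label{hyp}

\begin{enumerate}[A.]
\item {\bf $m=5$.} Let $F=1+aX^3+X^5$ with $|a|=|2|^\alpha$ and $\alpha>0$. Then
$E=1$, $B=aX^3+X^5$, $H=0$ is an expansion at $0$, to which Remark
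\ref{rem}~ii) applies. If $\alpha\geq4/5$, its conductor is $5$ and $C$ has
potentially good reduction.

If $\alpha<4/5$, its conductor is $3$ and its radius is
$\rho=|2|^{(2-\alpha)/3}$. This accounts for one elliptic component and $2q$
centres. By Proposition \ref{norm}, $\|N\|_{D(0,r)}=\max(|a|r^2,r^4)^q$ for
$\rho\leq r<1$, so the other $2q$ centres have absolute value $|a|^{1/2}$.
Conductors are odd, so these centres lie in a single disc $D_d$. Corollary
\ref{radius} gives $\rho_d^3|a|=|4|$, that is, $\rho_d=\rho$. We have found the
tree without computing $N$. For $\alpha=1/2$ this agrees with the calculation in
\cite{Ma}, 4.2.1.

\item {\bf $m=7$.} For $F=1+X^7$, the expansion $E=1$, $B=X^7$ gives the good
reduction $w^2+w=t^7$. This curve has $3$, $5$ and $3$ points over
${\mathbb F}_2$, ${\mathbb F}_4$ and ${\mathbb F}_8$. The numerator of its zeta
function is therefore $1-2T^3+8T^6$, with slopes $1/3$ and $2/3$. Its Jacobian
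has $2$-rank zero, but is not isogenous to a product of supersingular elliptic
curves.
\end{enumerate}

\subsection{Coleman's equations}

Coleman's method asks for an exact identity
$$F(X+Y)=\Big(\sum_{i=0}^ta_iX^i\Big)^p+\sum_{p\nmid j}b_jX^j,
\qquad t=[\deg F/p].$$
Its solvability is left undecided in \cite{Ma}, 1.3. For $p=2$, exact
decompositions of this kind appear in \cite{FY} and \cite{GP}.

\begin{Pro}.--- This identity has a solution with $a_i,b_j\in R[Y]^{alg}$.
\end{Pro}

\Proof View the $a_i$ as variables, and let $\phi_i$ be the coefficient of
$X^{pi}$ in $(\sum a_jX^j)^p$, for $0\leq i\leq t$. It is homogeneous of degree
$p$ and congruent to $a_i^p$ modulo $p$. The products
$\prod a_i^{u_i}\phi_i^{v_i}$ with $0\leq u_i<p$ and $v_i\geq0$ thus reduce to
the monomial basis of $k[a_0,\dots,a_t]$. By Nakayama's lemma in each degree,
they form an $R$-basis of $R[a_0,\dots,a_t]$. So the $\phi_i$ are algebraically
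independent, and $R[a_0,\dots,a_t]$ is finite over $R[\phi_0,\dots,\phi_t]$.
Send $\phi_i$ to the coefficient of $X^{pi}$ in $F(X+Y)$, and extend this
homomorphism by integrality to $R[a_0,\dots,a_t]\to R[Y]^{alg}$.
\Eproof

Replacing $X$ by $X-Y$ and placing the terms with $j>m$ in $H$, we obtain a
generic expansion with $\varepsilon=0$. So Theorem \ref{main} also justifies
Coleman's original method whenever the branch locus is equidistant.

\end{document}
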